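\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\res}{\mathsf{res}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\begin{document}
\setcounter{section}{-1}

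\title[Local Hamiltonians on Okamoto--Painlev\'e pairs]
{Local Hamiltonians on Okamoto--Painlev\'e Pairs and Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Saito, Takebe and
Terajima which derives a differential equation from a semiuniversal family of
Okamoto--Painlev\'e pairs $(S,Y)$. The line bundle $\cO_S(Y)$ is trivial on
$Y_{red}$, and a trivialization gives the vector field of the equation
directly, for all eight types at once. The argument also proves their
conjecture that the local cohomology group of time directions is
one-dimensional.
\end{abstract}
\maketitle

\section{Introduction}

Okamoto \cite{O} attached to each Painlev\'e equation its space of initial
conditions. This is the complement, in a rational surface $S$, of an
anti-canonical divisor $Y$ shaped like one of Kodaira's singular fibers.
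Saito, Takebe and Terajima \cite{STT} showed how to recover the equation from
the \emph{Okamoto--Painlev\'e pair} $(S,Y)$. Put $D=Y_{red}$, and take a
semiuniversal family $\cD\subset\cS\to\cM_R\times\cB_R\ni(\balpha,t)$ of such
pairs, of non-fibered type, in which the Kodaira--Spencer class of
$\partial/\partial t$ is killed by
$$
\res: H^1(S,\Theta_S(-\log D))\longrightarrow H^1(S-D,\Theta_{S-D}).
$$
Their main theorem \cite[Theorem 6.1]{STT} says that $\partial/\partial t$
lifts to an algebraic vector field on $\cS-\cD$, that is, to a differential
equation with rational right hand sides. Their proof follows the route
$$
\fbox{time direction}\ \Longrightarrow\
\fbox{\v{C}ech equation on $\cS-\cD$}\ \Longrightarrow\
\fbox{vector field}\,.
$$
The existence of a time direction rests on Terajima's computation \cite{T} in
explicit blow-up coordinates, which has to be made for each type. The \v{C}ech
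equation is then solvable on each fiber, and a base change argument for the
non-compact fibers is needed to solve it in the family.

The purpose of this paper is to give a simpler proof, which goes the other way:
$$
\fbox{pole of the Hamiltonian}\ \Longrightarrow\
\fbox{vector field}\ \Longrightarrow\
\fbox{time direction}\,.
$$
Since $D$ is a tree of rational curves on which $Y$ has degree zero,
$\cO_S(Y)$ is trivial on $D$. So there are local functions $H_i$ with pole
divisor $Y$ and the same leading term along $D$. Their Hamiltonian vector
fields $X_{H_i}$ differ by regular vector fields tangent to $D$. In a
semiuniversal family every such cocycle is a Kodaira--Spencer cocycle. Thus
$X_{H_i}-X_{H_j}=\xi_j-\xi_i$ for local lifts $\xi_i$ of some vector field
$\xi$ on the base, and
$$
v=\xi_i+X_{H_i}
$$
is globally defined. This is the whole construction. It remains to see that
$\xi$ is parallel to $\partial/\partial t$. This follows from
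$H^1_D(\Theta_S(-\log D))\simeq\C$, which is \cite[Conjecture 3.1]{STT} and
which we read off from Laurent expansions. The proof uses no blow-up
coordinates and no division into types, and base change is applied only to
proper morphisms.

The paper is organized as follows. In \S\ref{sec:pairs} we introduce the
functions $H_i$, and in \S\ref{sec:local} we compute the local cohomology. In
\S\ref{sec:global} we prove the main theorem (Theorem \ref{thm:main}). As in
\cite[Theorem 6.1]{STT}, the family is part of the data of the theorem. The
last two sections are complements. In \S\ref{sec:periods} we show that a time
direction always exists and that the lift is unique, and we recover the
Hamiltonian form. In \S\ref{sec:example} we identify the equation of type
$\tilde E_7$.

The closest earlier work is \cite{STT} and \cite{T}, together with \cite{STe},
where Saito and Terajima give a partial answer to the conjecture and state the
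theorem with uniqueness and a simple pole along $\cD$. We prove both of these
refinements. No result of these three papers is used in our proofs. Saito and
Umemura \cite[\S7]{SU} observed for $P_{II}$ that the Hamiltonians trivialize
the Kodaira--Spencer class of the open surfaces. The pole of the Hamiltonian
along $D$ is familiar from asymptotic analysis; see Duistermaat and Joshi
\cite{DJ}.

Producing a deformation by applying the Poisson tensor to a cocycle of
$1$-forms is an idea found in Hitchin \cite{Hi}. Rains \cite{R1}, \cite{R2}
counts continuous isomonodromic deformations in terms of the divisor
$Y-Y_{red}$, which also governs our argument. Derivations of the equations
from moduli of connections, such as \cite{IIS} and \cite{Ko}, start from a
linear problem, which is not needed here.

\section{Okamoto--Painlev\'e Pairs of Additive Type}\label{sec:pairs}

\begin{Definition}
Let $S$ be a smooth complex projective rational surface and $\omega$ a
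rational $2$-form with divisor $-Y$, where $Y=\sum m_kY_k$ is effective and
$Y\cdot Y_k=0$ for all $k$. We call $(S,Y)$ simply a \emph{pair} if $Y$ has
one of the types $\tilde D_4,\dots,\tilde D_8,\tilde E_6,\tilde E_7,\tilde
E_8$. A pair is \emph{of fibered type} if some $nY$, $n\ge1$, is a fiber of an
elliptic fibration $S\to\BP^1$, and \emph{of non-fibered type} otherwise.
\end{Definition}

These are the generalized rational Okamoto--Painlev\'e pairs of additive type
treated in \cite[\S6]{STT}. Put $D=Y_{red}$ and $U=S-D$. The type enters
through the following facts: $D$ is a normal crossing tree of smooth rational
curves, the intersection form on its components is negative semi-definite with
kernel spanned by $Y$, and some $m_k$ equals $1$.

Sheaves are algebraic unless we say otherwise, and we write
$\cF(*D)=\bigcup_n\cF(nD)$. As $S$ is rational, $H^1(S,\cO_S)=0$.

\begin{Lemma}\label{lem:functions}
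If $(S,Y)$ is of non-fibered type, then $H^0(U,\cO_U)=\C$ and
\begin{equation}\label{eq:ML}
H^0\bigl(\cO_S(*D)/\cO_S\bigr)=H^0\bigl(\cO_S(*D)/\cO_S(Y)\bigr)=0.
\end{equation}
\end{Lemma}

\begin{proof}
The first assertion is \cite[Proposition 1.3]{STT}; here is a direct proof.
Suppose that $f$ is regular and non-constant on $U$, with pole divisor $P$ and
zero divisor $Z$ on $S$. Then $P^2=P\cdot Z\ge0$. By semi-definiteness, $P=nY$
and $P\cdot Z=0$, so $f$ is a morphism $S\to\BP^1$. Its Stein factorization
has base $\BP^1$ and has a multiple of $Y$ as a fiber. The general fiber is
elliptic because $Y^2=K_S\cdot Y=0$. This is a contradiction.

It follows that $h^0(\cO_S(Y))=1$. Also $h^2(\cO_S(Y))=h^0(\cO_S(-2Y))=0$, and
the Euler characteristic of $\cO_S(Y)$ is $1+Y^2=1$. Hence $H^1(\cO_S(Y))=0$.
So both $\cO_S$ and $\cO_S(Y)$ have the same global sections as $\cO_S(*D)$
and have no $H^1$, which gives \eqref{eq:ML}.
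\end{proof}

\medskip\noindent{\bf Local Hamiltonians.}\medskip

For a function $F$ and a vector field $\theta$, define $X_F$ and $\dv\theta$ by
$$
\iota_{X_F}\omega=dF,\qquad d(\iota_\theta\omega)=(\dv\theta)\,\omega .
$$
The form $\omega$ generates
$\Omega^2_S(Y)=\bigwedge^2\Omega^1_S(\log D)\otimes\cO_S(Y-D)$, so contraction
with it is an isomorphism
\begin{equation}\label{eq:contract}
\Theta_S(-\log D)\simeq\Omega^1_S(\log D)(Y-D).
\end{equation}
For a divisor $Z$ supported on $D$, with local equation $f$, the form $df/f$
is logarithmic. Hence $d$ preserves $\Omega^\bullet_S(\log D)(Z)$. In
particular $\dv$ maps $\Theta_S(-\log D)$ to $\cO_S$, and
\begin{equation}\label{eq:ham}
\begin{aligned}
F\in\cO_S(Y-D)&\ \Longrightarrow\ X_F\in\Theta_S(-\log D),\\
F\in\cO_S(Y)&\ \Longrightarrow\ X_F\in\Theta_S(-\log D)(D).
\end{aligned}
\end{equation}

\begin{Lemma}\label{lem:tree}
The line bundle $\cO_S(Y)|_D=\cO_S(Y)/\cO_S(Y-D)$ is trivial. Its space of
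sections is therefore one-dimensional.
\end{Lemma}

\begin{proof}
It has degree $Y\cdot Y_k=0$ on each $Y_k\simeq\BP^1$, so it is trivial there.
Since $D$ is a tree, the trivializations can be rescaled one after another to
agree at the nodes.
\end{proof}

Lift a trivializing section to generators $H_i$ of $\cO_S(Y)$ on the members
of a finite open covering $\{V_i\}$ of $S$. We regard the $H_i$ as rational
functions and call them \emph{local Hamiltonians}. On $V_i\cap V_j$ we have
$H_i-H_j\in\cO_S(Y-D)$, so \eqref{eq:ham} gives a class
\begin{equation}\label{eq:kappa}
\kappa=\bigl[\{X_{H_i}-X_{H_j}\}\bigr]\in H^1(S,\Theta_S(-\log D)).
\end{equation}

\section{Local cohomology and the Time direction}\label{sec:local}

Let $Q=\Theta_S(*D)/\Theta_S(-\log D)$ be the sheaf of polar parts of vector
fields. The inclusion $U\hookrightarrow S$ is affine, so
$H^q(S,\Theta_S(*D))=H^q(U,\Theta_U)$ and
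$H^0(Q)=H^1_D(\Theta_S(-\log D))$. We have the exact sequence
\begin{equation}\label{eq:les}
H^0(U,\Theta_U)\to H^0(Q)\to H^1(S,\Theta_S(-\log D))
\xrightarrow{\res}H^1(U,\Theta_U).
\end{equation}
The fields $X_{H_i}$ define a section $\tau$ of $Q$, whose image in
\eqref{eq:les} is $\kappa$ up to sign.

The next lemma is the classical monomial computation for the logarithmic
de Rham complex (cf.\ \cite{AH}, \cite{D}).

\begin{Lemma}\label{lem:poincare}
The following sequence of analytic sheaves is exact:
$$
0\longrightarrow\cO_S(*D)/\cO_S(Y-D)\xrightarrow{F\mapsto X_F}Q
\xrightarrow{\ \dv\ }\cO_S(*D)/\cO_S .
$$
\end{Lemma}

\begin{proof}
By \eqref{eq:contract}, this is the complex
$\Omega^\bullet_S(*D)/\Omega^\bullet_S(\log D)(Y-D)$ with differential $d$.
At a point of $D$ take coordinates in which $D$ is $xy=0$ or $x=0$. Then $Y-D$
is the divisor of $x^ay^b$ with $a,b\ge0$, and $b=0$ in the second case.

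Expand forms in the monomials $x^my^n$, using the frame $dx/x$, $dy/y$. In the
second case only exponents $n\ge0$ occur. Call $(m,n)$ \emph{polar} if $m<-a$
or $n<-b$. A form with poles on $D$ lies in $\Omega^\bullet_S(\log D)(Y-D)$
exactly when it has no polar terms. Since $(0,0)$ is not polar, the formula
$$
d(x^my^n)=x^my^n\Bigl(m\frac{dx}x+n\frac{dy}y\Bigr)
$$
shows that the first map is injective. Next let
$$
\lambda=\sum x^my^n\Bigl(A_{mn}\frac{dx}x+B_{mn}\frac{dy}y\Bigr),\qquad
d\lambda=\sum(mB_{mn}-nA_{mn})\,x^my^n\,\frac{dx\wedge dy}{xy}.
$$
If $d\lambda$ has no polar terms, then $(A_{mn},B_{mn})=C_{mn}\cdot(m,n)$ for
each polar $(m,n)$, with $|C_{mn}|\le|A_{mn}|+|B_{mn}|$. So
$F=\sum_{\rm polar}C_{mn}x^my^n$ converges to a germ of $\cO_S(*D)$, and
$\lambda-dF$ has no polar terms.
\end{proof}

\begin{Theorem}\label{thm:local}
If $(S,Y)$ is of non-fibered type, then
$$
H^1_D(\Theta_S(-\log D))=\C\,\tau\simeq\C,\qquad \Ker(\res)=\C\,\kappa .
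$$
\end{Theorem}

\begin{proof}
The sheaves in Lemma \ref{lem:poincare} are increasing unions of coherent
sheaves, so by GAGA their algebraic and analytic global sections agree. Lemma
\ref{lem:poincare} and the two vanishings in \eqref{eq:ML} give
$$
H^0(Q)\simeq H^0\bigl(\cO_S(*D)/\cO_S(Y-D)\bigr)
=H^0\bigl(\cO_S(Y)/\cO_S(Y-D)\bigr).
$$
By Lemma \ref{lem:tree}, the last space is the line spanned by $\{H_i\}$. The
second assertion follows from \eqref{eq:les}.
\end{proof}

\section{From Global Deformations to Differential Equations}\label{sec:global}

We take the setting of \cite[\S6]{STT}. Let $T=\cM_R\times\cB_R$, where
$\cM_R\subset\C^s$ and $\cB_R\subset\C$ are affine Zariski open sets with
coordinates $\balpha=(\alpha_1,\dots,\alpha_s)$ and $t$.

\begin{Definition}
A \emph{semiuniversal family} consists of a smooth proper morphism
$\pi:\cS\to T$, a relative simple normal crossing divisor $\cD$, and a
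relative rational $2$-form $\omega$ with divisor $-\cY$, where
$\cY_{red}=\cD$. For every $z\in T$ we require that the fiber $(S_z,Y_z)$ is a
pair and that the Kodaira--Spencer map
$$
\rho_z:T_z(T)\longrightarrow H^1(S_z,\Theta_{S_z}(-\log D_z))
$$
is bijective. Let $T^\circ\subset T$ be a Zariski open set over which the
pairs are of non-fibered type. We call $t$ a \emph{time variable} on $T^\circ$
if $\rho_z(\partial/\partial t)\in\Ker(\res)$ for all $z\in T^\circ$.
\end{Definition}

These are conditions (1)--(4) of \cite[Proposition 5.1]{STT}. We use two
standard facts about a coherent sheaf $\cF$ on $\cS$ which is flat over $T$
(\cite[III.12.9, III.12.11]{Ha}; for proper morphisms, \cite[\S7]{EGA}).
\begin{enumerate}
\item[(a)] If $\dim H^0(\cF_z)$ is constant, then $\pi_*\cF$ is locally free
with fibers $H^0(\cF_z)$.
\item[(b)] If $R^1\pi_*\cF\otimes\C(z)\to H^1(\cF_z)$ is surjective, then it is
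bijective.
\end{enumerate}

\begin{Proposition}\label{prop:v}
For every semiuniversal family there are a regular vector field $\xi$ on $T$
and a lift
$$
v\in H^0\bigl(\cS,\Theta_\cS(-\log\cD)(\cD)\bigr)
$$
of $\xi$ such that, for every $z\in T$, $\rho_z(\xi_z)$ is the class $\kappa$
of a system of local Hamiltonians on $S_z$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:tree} and (a), $\pi_*(\cO_\cS(\cY)|_\cD)$ is a line bundle on
$T$. It has a generator because $\Pic T=0$, and this generator trivializes
$\cO_\cS(\cY)|_\cD$. Lift it to generators $H_i$ of $\cO_\cS(\cY)$ on a finite
affine covering $\{V_i\}$ of $\cS$. They restrict to local Hamiltonians on each
fiber.

Put $\cT=\Theta_{\cS/T}(-\log\cD)$. The proof of \eqref{eq:ham} applies
verbatim to relative forms. So the fiberwise Hamiltonian fields $X_{H_i}$ are
sections of $\cT(\cD)$, and $\{X_{H_i}-X_{H_j}\}$ is a cocycle in $\cT$.

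Let $\rho:\Theta_T\to R^1\pi_*\cT$ be the connecting map of
$$
0\to\cT\to\Theta_\cS(-\log\cD)\to\pi^*\Theta_T\to0 .
$$
The surjection $\rho_z$ is $\rho\otimes\C(z)$ followed by the map in (b), with
$\cF=\cT$. That map is therefore bijective, and $\rho$ is surjective by
Nakayama's lemma. As $T$ is affine, $H^0(T,\Theta_T)\to H^1(\cS,\cT)$ is
surjective. Hence there are a vector field $\xi$ on $T$ and lifts
$\xi_i\in\Gamma(V_i,\Theta_\cS(-\log\cD))$ of it with
$$
\xi_j-\xi_i=X_{H_i}-X_{H_j}.
$$
The fields $\xi_i+X_{H_i}$ glue to $v$. Restricting the same identity to $S_z$
gives $\rho_z(\xi_z)=\kappa$.
\end{proof}

We can now prove the main theorem.

\begin{Theorem}[{\cite[Theorem 6.1]{STT}}]\label{thm:main}
Let $\cD\subset\cS\to T$ be a semiuniversal family, and let $t$ be a time
variable on $T^\circ$. Then, over $T^\circ$, the field $\partial/\partial t$
lifts to an algebraic section $\tilde v$ of $\Theta_\cS(-\log\cD)(\cD)$. In
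particular $\tilde v$ is regular on $\cS-\cD$ and defines a differential
equation there. On any affine chart of $\cS-\cD$ with coordinates
$(x,y,\balpha,t)$, this equation is
\begin{equation}\label{eq:ode}
\frac{dx}{dt}=-\eta(x,y,\balpha,t),\qquad
\frac{dy}{dt}=-\zeta(x,y,\balpha,t),
\end{equation}
where $\eta$ and $\zeta$ are rational functions, regular on the part of the
chart over $T^\circ$.
\end{Theorem}

\begin{proof}
Let $z\in T^\circ$. By Theorem \ref{thm:local} and Proposition \ref{prop:v},
$\rho_z(\partial/\partial t)$ is a multiple of $\rho_z(\xi_z)$. Since $\rho_z$
is injective, the non-zero vector $\partial/\partial t$ is a multiple of
$\xi_z$. Thus $\xi=\xi(t)\,\partial/\partial t$ on $T^\circ$, and the regular
function $\xi(t)$ has no zeros there. The required lift is
$$
\tilde v=\frac{v}{\xi(t)} .
$$
On a chart, put $\eta=-\tilde v(x)$ and $\zeta=-\tilde v(y)$.
\end{proof}

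\begin{Remark}
Write $\tilde v=(\partial/\partial t)_i-\theta_i$ on the $i$-th chart. Then
$\theta_j-\theta_i=(\partial/\partial t)_j-(\partial/\partial t)_i$. So the
$\theta_i$ solve the \v{C}ech equation by which the right hand sides of
\eqref{eq:ode} are defined in \cite{STT}.
\end{Remark}

\section{Periods, Time variables and Hamiltonian systems}\label{sec:periods}

Both parts of the next proposition appear in \cite[Proposition 2.1]{STT} and
its proof. Part (1) is asserted there without argument, and is closely related
to \cite[Proposition 23]{Sa}. Our deduction of (2) from (1) follows
\cite{STT}, where \cite{AL} is credited.

\begin{Proposition}\label{prop:vanish}
Let $(S,Y)$ be of non-fibered type. Then
\begin{enumerate}
\item the class of $\omega$ in $H^2(U,\C)$ is not zero;
\item $H^0(U,\Theta_U)=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Put $h=\sum e_iH_i$, where $\{e_i\}$ is a smooth partition of unity
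subordinate to $\{V_i\}$. The function $h/H_i$ is smooth on $V_i$ and equals
$1$ on $D\cap V_i$. So $h$ is a nowhere vanishing smooth section of $\cO_S(Y)$
on a neighborhood $N$ of $D$. Choose a smooth function $\chi$ with compact
support in $N$ and equal to $1$ near $D$. Then $\beta=\chi\,\dbar h/h$ is a
smooth $(0,1)$-form on $S$, and $\dbar\beta$ is the $(0,2)$-part of the closed
form $d\chi\wedge dh/h$, which has compact support in $U$.

Suppose that $\omega$ is exact on $U$. By Stokes' theorem,
$$
\int_S\dbar\beta\wedge\omega=\int_U d\chi\wedge\frac{dh}h\wedge\omega=0 .
$$
Multiplication by $\omega$ identifies $\cO_S(-Y)$ with $\Omega^2_S$, and
integration identifies $H^2(S,\Omega^2_S)$ with $\C$. Hence
$\dbar\beta=\dbar\sigma$ for a smooth $(0,1)$-form $\sigma$ with values in
$\cO_S(-Y)$. Since $H^1(\cO_S)=0$, we have $\beta-\sigma=\dbar\varphi$ with
$\varphi$ smooth on $S$.

Put $g=he^{-\varphi}$. Near $D$ we have $\dbar g=g\sigma$, which is smooth
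across $D$. So $\dbar g$ extends to a smooth $\dbar$-closed form on $S$, and
again $\dbar g=\dbar\psi$ with $\psi$ smooth on $S$. Now $g-\psi$ is
holomorphic on $U$, while $(g-\psi)/H_i$ is continuous on $V_i$ and equals
$e^{-\varphi}\ne0$ on $D\cap V_i$. Thus $g-\psi$ is a meromorphic, hence
rational, function with pole divisor $Y$. This contradicts Lemma
\ref{lem:functions}.

(2) Let $\theta\in H^0(U,\Theta_U)$. By Lemma \ref{lem:functions}, $\dv\theta$
is constant, and by (1) it is zero. So $\iota_\theta\omega$ is closed. In the
Gysin sequence
$$
0=H^1(S,\C)\to H^1(U,\C)\to\textstyle\bigoplus_k\C\,Y_k\to H^2(S,\C)
$$
the last map is injective. Indeed, a relation lies in the kernel of the
intersection form, so it is a multiple of $Y$, and $Y$ has positive degree with
respect to an ample class. Therefore $\iota_\theta\omega=dF$ with $F$
holomorphic on $U$. Since $dF$ is meromorphic along $D$, the Laurent expansion
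shows that $F$ is too. By Lemma \ref{lem:functions}, $F$ is constant, so
$\theta=0$.
\end{proof}

\begin{Corollary}\label{cor:time}
In a semiuniversal family, $\xi_z\ne0$ whenever $(S_z,Y_z)$ is of non-fibered
type. Near such a point there are holomorphic coordinates on $T$ whose last
member is a time variable. Moreover, $\tilde v$ in Theorem \ref{thm:main} is
the only regular algebraic lift of $\partial/\partial t$ to $\cS-\cD$ over
$T^\circ$.
\end{Corollary}

\begin{proof}
By Proposition \ref{prop:vanish}(2), Theorem \ref{thm:local} and
\eqref{eq:les}, we have $\kappa\ne0$, so $\xi_z\ne0$. Take local coordinates in
which $\xi$ is the last coordinate vector field. Finally, the difference of two
lifts is tangent to the fibers $S_z-D_z$, so it vanishes by Proposition
\ref{prop:vanish}(2).
\end{proof}

\begin{Remark}
The restriction to non-fibered pairs, made also in
\cite[Proposition 5.1(4)]{STT}, cannot be dropped. A fiber of additive type is
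never multiple \cite{Kod}. So if $(S_z,Y_z)$ is of fibered type, there is a
rational function $f$ with pole divisor $Y_z$, and $\tau$ is the polar part of
a multiple of $X_f$. Then $\kappa=0$ and $\xi_z=0$. But $v$ does not vanish
identically on $S_z$, since $\tau\ne0$ by Lemma \ref{lem:poincare}. Hence
$v/\xi(t)$ does not extend regularly along $S_z-D_z$.
\end{Remark}

A \emph{period} of $\omega$ is a local holomorphic function on $T$ obtained by
integrating $\omega$ over a continuous family of $2$-cycles in $S_z-D_z$.

\begin{Proposition}\label{prop:periods}
Consider a semiuniversal family whose pairs over $T^\circ$ are of non-fibered
type.
\begin{enumerate}
\item If $\alpha_1,\dots,\alpha_s$ are locally functions of ratios of periods,
then $t$ is a time variable on $T^\circ$.
\item Suppose that $t$ is a time variable and that the periods do not depend on
$t$. Then $\tilde v$ preserves the relative form $\omega$. On a chart
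$T^\circ\times\C^2$ with $\omega=dx\wedge dy$, the equation \eqref{eq:ode} is
$$
\frac{dx}{dt}=\frac{\partial K}{\partial y},\qquad
\frac{dy}{dt}=-\frac{\partial K}{\partial x},\qquad K\in\cO(T^\circ)[x,y].
$$
\end{enumerate}
\end{Proposition}

\begin{proof}
Lifts of $\xi$ act on relative forms by the Lie derivative. Since
$L_{X_{H_i}}\omega=0$ and $\xi_i$ is tangent to $\cD$, we have
$L_v\omega=L_{\xi_i}\omega=c\,\omega$ with $c\in H^0(\cS,\cO_\cS)=\cO(T)$.
Moving a compact cycle by the local flow of $v$ shows that every period $P$
satisfies
$$
\xi(P)=cP .
$$
So $\xi$ kills ratios of periods. In case (1) it kills every $\alpha_k$, hence
is parallel to $\partial/\partial t$. It has no zeros on $T^\circ$ by Corollary
\ref{cor:time}, so $t$ is a time variable.

In case (2), $cP=0$ for all periods $P$, and Proposition \ref{prop:vanish}(1)
gives $c=0$. On the chart this says
$\partial\eta/\partial x+\partial\zeta/\partial y=0$. So the polynomial form
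$\zeta\,dx-\eta\,dy$ is the fiberwise differential of a polynomial $K$.
\end{proof}

Sakai's normalized root variables \cite{Sa} are ratios of periods, so (1)
verifies the hypothesis of Theorem \ref{thm:main} without computation when they
are taken as the $\alpha_k$. For a time variable $t$, the condition on the
periods in (2) can be arranged locally on $T^\circ$ by dividing $\omega$ by a
non-vanishing period.

\section{Example}\label{sec:example}

\begin{Example}[$\tilde E_7$-type]
In the family of \cite{MMT} and \cite[\S8]{STT}, the space $\cS-\cD$ is covered
by three copies of $\C^4$ with coordinates $(x_i,y_i,\alpha,t)$, on which
$\omega=dx_i\wedge dy_i$. They are glued by $x_0=1/x_1=1/x_2$ and
$$
y_0=-(\alpha+\tfrac12)x_1-x_1^2y_1=2x_0^2+t+w,\qquad
w=(\alpha-\tfrac12)x_2-x_2^2y_2 .
$$
Let $K=\frac12y_0(y_0-2x_0^2-t)-(\alpha+\frac12)x_0$ be the classical
Hamiltonian. Then
$$
K=y_1+\tfrac12y_0(y_0-t),\qquad K+x_0=-y_2+\tfrac12w(w+t)
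$$
are polynomials on the charts $1$ and $2$ respectively. Also
$(\partial/\partial t)_0=(\partial/\partial t)_1
=(\partial/\partial t)_2+X_{x_0}$. Hence $(\partial/\partial t)_0+X_K$ is
regular on all three charts, and it equals $\tilde v$ by Corollary
\ref{cor:time}. Eliminating $y_0$ gives the second Painlev\'e equation
$$
\frac{d^2x_0}{dt^2}=2x_0^3+tx_0+\alpha .
$$
\end{Example}

\end{document}
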